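# Spin characters of wreath products from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Frenkel, Jing and Wang that determines the irreducible spin supermodules of $\Gamma\wr\widetilde S_n$, for any finite group $\Gamma$, together with their characters. We bound one multiplicity from below by a parity argument and from above by Cauchy–Schwarz. The bounds coincide, and equality identifies the character. Schur's theorem, the case $\Gamma=1$, is not assumed. We also derive the McKay realization of the twisted affine and toroidal algebras.

## 1. Known proofs and what is new

Schur [Sc] proved that his $Q$-functions give the spin characters of the symmetric groups. Modern accounts are [Jo, St, HH, WW], and Jing [Ji] gave a vertex operator treatment. Morris [Mo] published an alternative proof for $\Gamma=1$, which I have not consulted. The modules can also be constructed using Jucys–Murphy elements or duality with $\mathfrak q(N)$ [VS, Se].

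Frenkel, Jing and Wang extended the character formula to all $\Gamma$ [FJW, Theorem 9.7]. A hyperoctahedral version is in [JW]. Later work on these characters, up to the 2026 paper [KR], builds on [FJW].

The standard proof starts from a normalized $Q$-function. It shows that this is a virtual character of small norm, deduces that it is irreducible up to sign, and then determines the sign.

**What is new here is the proof, which runs in the opposite direction.** We start from an arbitrary irreducible supermodule and take a maximal induced module that maps to it. The single inequality (7) then replaces all of the following steps.

| Needed for | Argument in [FJW] |
|---|---|
| Support and number of the characters | Classification of split conjugacy classes (Theorem 2.5) and Euler's partition identity |
| $\overline Q_\lambda$ is a virtual character | Control of powers of 2 in the raising operator expansion (Lemma 9.6) |
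| Irreducibility when the squared norm is 2 | Separate counts of the modules of types M and Q (Theorem 2.7) |
| The sign | A degree formula quoted from [Ji] |

We use neither the Hopf algebra structure nor the classification of simple superalgebras.

Two calculations are shared with the standard proof, and both are proved below. They are Jing's fermion calculation (Lemma 1) and Schur's Clifford trace (Lemma 2). Taking a leading term is in the spirit of Zelevinsky [Z]. The parity bound is an elementary form of the Clifford action on highest weight spaces used by Sergeev [Se]. The recursion for the degrees is the classical one for shifted tableaux.

Besides ordinary character theory, the proof of the main theorem uses two textbook facts.

* **Wreath products** [Ma, I, Appendix B]. The classes of $G_n=\Gamma\wr S_n$ are indexed by *types* $\mu$. A type is the multiset of pairs $(m,c)$ recording the length of each cycle and the $\Gamma$-class of its cycle product. If $(m,c)$ occurs $k_{m,c}$ times, the centralizer has order $Z_\mu=\prod (m\zeta_c)^{k_{m,c}}k_{m,c}!$, where $\zeta_c=|\Gamma|/|c|$. If a $\Gamma$-module $U$ has character $\gamma$, then $U^{\otimes n}$ has character $\eta_n(\gamma)(\mu)=\prod_{(m,c)\in\mu}\gamma(c)$.
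* **Clifford algebras.** The complex Clifford algebra on $k$ generators is semisimple. Up to parity shift it has one irreducible supermodule, of dimension $2^{\lceil k/2\rceil}$, given by Pauli matrices.

## 2. Statement

### Groups and supermodules

The group $\widetilde S_n$ is generated by a central element $z$ and $t_1,\dots,t_{n-1}$, subject to
$$z^2=1,\qquad t_i^2=(t_it_{i+1})^3=z,\qquad t_it_j=zt_jt_i\quad(|i-j|>1).$$
Put $\widetilde G_n=\Gamma^n\rtimes\widetilde S_n$. A *spin supermodule* is a finite-dimensional $\mathbb Z/2$-graded complex representation in which $z=-1$, the elements of $\Gamma^n$ are even, and the $t_i$ are odd. Characters are ordinary traces.

We write $\operatorname{Hom}(V,W)$ for all linear maps commuting with the group. This space is the direct sum of its even and odd parts.

Suppose $V$ is irreducible. Its nonzero homogeneous endomorphisms are invertible, and the even ones are scalars. Its character $\chi$ therefore satisfies
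$$\|\chi\|^2=\dim\operatorname{End}V=2^{e},\qquad e\in\{0,1\},$$
and $e=1$ exactly when $V$ has an odd automorphism. We say that $V$ has *type M* if $e=0$ and *type Q* if $e=1$.

For each type $\mu$, choose $x_\mu\in\widetilde G_n$ of that type as follows. Its $\widetilde S_n$-component is a product of words $t_at_{a+1}\cdots t_{a+m-2}$ on disjoint intervals, one word for each cycle of length $m$. Every element of $\widetilde G_n$ is conjugate to some $x_\mu$ or $zx_\mu$.

For a class function $f$, write $f(\mu)=f(x_\mu)$. Let $l(\mu)$ be the number of cycles, and let $\mathcal{OP}_n$ be the set of types in which all cycle lengths are odd.

### The Fock space

Let $\Gamma^*$ be the set of irreducible characters of $\Gamma$, and put
$$\Omega=\mathbb C[\,p_m(\gamma): m=1,3,5,\dots,\ \gamma\in\Gamma^*\,],\qquad \deg p_m(\gamma)=m.$$
Give $\Omega$ the positive definite Hermitian form, linear in the first argument, for which $\|1\|=1$ and $p_m(\gamma)^*=\frac m2\,\partial/\partial p_m(\gamma)$. Extend $p_m(\gamma)$ linearly in $\gamma$.

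Set $p_m(c)=\sum_{\gamma\in\Gamma^*}\overline{\gamma(c)}\,p_m(\gamma)$, and $p_\mu=\prod_{(m,c)\in\mu}p_m(c)$ for $\mu\in\mathcal{OP}_n$. The orthogonality relations of $\Gamma$ give
$$p_m(\gamma)=\sum_c\zeta_c^{-1}\gamma(c)p_m(c),\qquad \langle p_\mu,p_\nu\rangle=2^{-l(\mu)}Z_\mu\,\delta_{\mu\nu}.$$

For a class function with $f(zx)=-f(x)$, define
$$\operatorname{ch}f=\sum_{\mu\in\mathcal{OP}_n}2^{l(\mu)/2}Z_\mu^{-1}f(\mu)\,p_\mu .$$
Then
$$\langle\operatorname{ch}f,\operatorname{ch}g\rangle=\sum_{\mu\in\mathcal{OP}_n}\frac{f(\mu)\overline{g(\mu)}}{Z_\mu},\qquad \langle f,g\rangle=\sum_{\text{all }\mu}\frac{f(\mu)\overline{g(\mu)}}{Z_\mu}. \tag{1}$$
In particular $\|\operatorname{ch}f\|\le\|f\|$, with equality exactly when $f$ is supported on $\mathcal{OP}_n$.

For a virtual character $\alpha$ of $\Gamma$, and for $\gamma\in\Gamma^*$, put
$$q(\alpha,u)=\sum_{k\ge0} q_k(\alpha)u^k=\exp\sum_{m\text{ odd}}\frac2m\,p_m(\alpha)u^m,\qquad q^*(\alpha,u)=\sum_{k\ge0}q_k(\alpha)^*u^k,$$
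$$B(\gamma,u)=\sum_{k\in\mathbb Z}B_k(\gamma)u^k=q(\gamma,u)\,q^*(\gamma,-1/u).$$

A *multipartition* of $n$ is a family $\rho=(\rho(\gamma))_{\gamma\in\Gamma^*}$ of partitions of total size $n$. It is *strict* if each $\rho(\gamma)$ has distinct parts. Let $l(\rho)$ be its total number of parts, and let $d(\rho)\in\{0,1\}$ be the parity of $n-l(\rho)$. Write $\rho\unrhd\lambda$ if each $\rho(\gamma)$ has the same size as $\lambda(\gamma)$ and dominates it. Define
$$q_\rho=\prod_{\gamma,i}q_{\rho_i(\gamma)}(\gamma),\qquad Q_\rho=\prod_\gamma\bigl(B_{\rho_1(\gamma)}(\gamma)B_{\rho_2(\gamma)}(\gamma)\cdots\bigr)\cdot1,$$
$$\overline q_\rho=2^{(d(\rho)-l(\rho))/2}q_\rho,\qquad \overline Q_\rho=2^{(d(\rho)-l(\rho))/2}Q_\rho .$$
The vector $Q_\rho$ is called $X_\rho$ in [FJW].

### Induced basic spin modules

Let $C_n$ be the Clifford algebra on odd anticommuting generators $v_1,\dots,v_n$ with $v_i^2=-1$. The assignments
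$$\Gamma^n\to\{1\},\qquad z\mapsto-1,\qquad t_i\mapsto (v_i-v_{i+1})/\sqrt2$$
respect the relations, so they define a homomorphism $\pi:\widetilde G_n\to C_n^\times$.

Given $\rho$, list its parts as $k_1,\dots,k_l$, where $k_j$ is a part of $\rho(\gamma^{(j)})$. Cut $\{1,\dots,n\}$ into consecutive blocks of these sizes. Let $\widetilde G_\rho\subset\widetilde G_n$ be the preimage of $\prod_jG_{k_j}$.

The elements $v_i-v_{i+1}$, with $i$ and $i+1$ in the same block, generate a subalgebra $C_\rho$ containing $\pi(\widetilde G_\rho)$. By Gram–Schmidt, $C_\rho$ is a Clifford algebra on $n-l$ generators. Let $S_\rho$ be its irreducible supermodule, and let $U_j$ afford $\gamma^{(j)}$. Put
$$I_\rho=\operatorname{Ind}_{\widetilde G_\rho}^{\widetilde G_n}\bigl(S_\rho\otimes U_1^{\otimes k_1}\otimes\cdots\otimes U_l^{\otimes k_l}\bigr),$$
where the inducing module takes its grading from $S_\rho$. Let $\iota_\rho$ be the character of $I_\rho$.

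**Theorem 1** ([FJW, Theorem 9.7]). *Up to isomorphism and parity shift, the irreducible spin supermodules of $\widetilde G_n$ are indexed by the strict multipartitions $\lambda$ of $n$. Their characters $\chi_\lambda$ have the following properties.*

**(a)** *$\operatorname{ch}\chi_\lambda=\overline Q_\lambda$. The type is M if $d(\lambda)=0$ and Q if $d(\lambda)=1$.*

**(b)** *$\chi_\lambda$ is supported on $\mathcal{OP}_n$, and for $\mu\in\mathcal{OP}_n$,*
$$\chi_\lambda(\mu)=2^{(l(\mu)-l(\lambda)+d(\lambda))/2}\langle Q_\lambda,p_\mu\rangle .$$

**(c)** *$\chi_\lambda=\iota_\lambda+\sum_{\rho\rhd\lambda}c_{\lambda\rho}\,\iota_\rho$ with $c_{\lambda\rho}\in\mathbb Z$. Only strict $\rho$ are needed.*

**(d)** *The degree is*
$$\chi_\lambda(1)=2^{\lceil (n-l(\lambda))/2\rceil}\,n!\prod_{\gamma\in\Gamma^*}\left(\frac{\gamma(1)^{|\lambda(\gamma)|}}{\prod_i\lambda_i(\gamma)!}\prod_{i<j}\frac{\lambda_i(\gamma)-\lambda_j(\gamma)}{\lambda_i(\gamma)+\lambda_j(\gamma)}\right).$$

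**Comparison with the wording of [FJW].**

1. The order in (c) is printed there as $\rho\leqslant\lambda$. The direction above is the correct one, as $Q_{21}=q_2q_1-2q_3$ shows.
2. Suppose $\rho$ has $s$ even parts. Since $C_\rho$ is the graded tensor product of the algebras of the blocks, the graded tensor product of the basic spin modules consists of $2^{\lfloor s/2\rfloor}$ copies of our inducing module. One copy must be taken in (c), in agreement with the normalization of $\overline q_\rho$ in [FJW]. Otherwise the leading coefficient for $\lambda=(4,2)$ would be $1/2$.
3. We use Hermitian forms and do not invert classes in the definition of $\operatorname{ch}$. This at most relabels $\gamma$ as $\overline\gamma$.

## 3. Two calculations

Put $\kappa(t)=\frac{1-t}{1+t}=1+2\sum_{k\ge1}(-t)^k$. By Taylor's formula, $q^*(\alpha,u)$ is the substitution $p_m(\alpha')\mapsto p_m(\alpha')+\langle\alpha,\alpha'\rangle u^m$. Hence
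$$q^*(\alpha,-1/u)\,q(\alpha',w)=\kappa(w/u)^{\langle\alpha,\alpha'\rangle}\,q(\alpha',w)\,q^*(\alpha,-1/u). \tag{2}$$

**Lemma 1.** *For every multipartition $\lambda$, the difference $Q_\lambda-q_\lambda$ is a linear combination of the $q_\rho$ with $\rho\rhd\lambda$. If $\lambda$ is not strict, then $Q_\lambda=0$. The $Q_\lambda$ with $\lambda$ strict are orthogonal, and $\|Q_\lambda\|^2=2^{l(\lambda)}$.*

*Proof.* The space $\Omega$, its form and the vectors $Q_\lambda$ all factor over $\gamma\in\Gamma^*$. So we fix one $\gamma$ and omit it. By (2),
$$B(u_1)\cdots B(u_l)\cdot1=\prod_{i<j}\kappa(u_j/u_i)\prod_iq(u_i). \tag{3}$$
This is the usual generating function of Schur's $Q$-functions [Ma, III.8].

Take the coefficient of $u_1^{\lambda_1}\cdots u_l^{\lambda_l}$. The constant terms of the factors $\kappa$ give $q_\lambda$. Every other term arises by moving units from later entries of $\lambda$ to earlier ones. This weakly increases every partial sum and strictly increases at least one. Sorting the entries can only increase the partial sums further. This proves the first assertion.

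Again by (2), we have $B(u)B(w)=\kappa(w/u)N(u,w)$, where
$$N(u,w)=q(u)q(w)q^*(-1/u)q^*(-1/w).$$
The series $N$ is symmetric, and $N(-w,w)=1$. When it is applied to a polynomial, the exponents of $u$ and $w$ are bounded below. We may therefore multiply it by $\sum_{k\in\mathbb Z}(-w/u)^k$, which has the effect of setting $u=-w$ in $N$. Thus
$$B(u)B(w)+B(w)B(u)=2\sum_{k\in\mathbb Z}(-w/u)^kN(u,w)=2\sum_{k\in\mathbb Z}(-w/u)^k .$$

The formula $B_k=\sum_j(-1)^jq_{k+j}q_j^*$ gives $B_k^*=(-1)^kB_{-k}$. So for $j,k>0$,
$$B_jB_k=-B_kB_j,\qquad B_j^*B_k+B_kB_j^*=2\delta_{jk},\qquad B_k^*\cdot1=0 .$$
The first relation shows that $Q_\lambda=0$ when a part is repeated. The other two give the orthogonality and the norms, by moving adjoints to the right. ∎

**Lemma 2.** *The character $\iota_\rho$ is supported on $\mathcal{OP}_n$, and $\operatorname{ch}\iota_\rho=\overline q_\rho$. If $d(\rho)=1$, then $I_\rho$ has an odd automorphism.*

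*Proof.* If $d(\rho)=1$, the product of the $n-l(\rho)$ Clifford generators of $C_\rho$ is odd, invertible and central in $C_\rho$. It gives an odd automorphism of $S_\rho$, and hence of $I_\rho$.

On a Clifford supermodule, every nonempty product of distinct generators has trace zero. Indeed, an odd product reverses the grading, and an even product anticommutes with each of its factors. So the normalized trace $\tau=\operatorname{tr}/\dim$ is the same on all nonzero supermodules, and it equals the coefficient of $1$. In particular, the normalized trace on $S_\rho$ can be computed in $C_n$.

Define the class function $\beta=2^{n/2}\,\tau\circ\pi$ on $\widetilde G_n$. The coefficient of $1$ in
$$(v_1-v_2)(v_2-v_3)\cdots(v_{m-1}-v_m)$$
is $0$ for even $m$, by parity. For odd $m$ it is $1$: the first two factors must contribute $(-v_2)v_2=1$, and we continue by induction. Multiplying over the cycles gives
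$$\beta(\mu)=2^{l(\mu)/2}\quad(\mu\in\mathcal{OP}_n),\qquad \beta(\mu)=0\quad\text{otherwise}. \tag{4}$$

Since $\dim S_\rho=2^{(n-l(\rho)+d(\rho))/2}$, the inducing module has character $2^{(d(\rho)-l(\rho))/2}\,\beta\prod_j\eta_{k_j}(\gamma^{(j)})$. This proves the assertion about the support.

Write $p_x=p_\mu$ if $x$ has type $\mu\in\mathcal{OP}_n$, and $p_x=0$ otherwise. By (4), $\operatorname{ch}f$ is the average of $f(x)\beta(x)p_x$ over $\widetilde G_n$. For a subgroup $K$ containing $z$, Frobenius reciprocity therefore gives
$$\operatorname{ch}\operatorname{Ind}_K^{\widetilde G_n}\phi=\frac1{|K|}\sum_{x\in K}\phi(x)\beta(x)p_x . \tag{5}$$

Both $\beta(x)^2$ and $p_x$ are products over the cycles of $x$. So for $\iota_\rho$, the average (5) is $2^{(d(\rho)-l(\rho))/2}$ times a product over the blocks. A block of size $k$ attached to $\gamma$ contributes
$$\sum_{\mu\in\mathcal{OP}_k}\frac1{Z_\mu}\prod_{(m,c)\in\mu}2\gamma(c)p_m(c)=[u^k]\exp\sum_{m\text{ odd}}\sum_c\frac{2\gamma(c)p_m(c)}{m\zeta_c}u^m=q_k(\gamma). \tag{6}$$
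Hence $\operatorname{ch}\iota_\rho=\overline q_\rho$. ∎

## 4. Proof of Theorem 1

### The inequality

Let $V$ be an irreducible spin supermodule with character $\chi$, and write $\|\chi\|^2=2^e$. By Lemma 2 and (1), for every multipartition $\rho$ of $n$,
$$h_\rho:=\dim\operatorname{Hom}(I_\rho,V)=\langle\chi,\iota_\rho\rangle=\langle\operatorname{ch}\chi,\overline q_\rho\rangle .$$

Some $h_\rho$ is nonzero. Indeed, $V$ contains an irreducible $\Gamma^n$-module $U_1\otimes\cdots\otimes U_n$, and acting by $\widetilde S_n$ puts its factors in any order we like. Frobenius reciprocity then gives $h_\rho\ne0$ for a $\rho$ whose parts all equal $1$.

Choose $\lambda$ maximal for $\unrhd$ subject to $h_\lambda\ne0$, and put $d=d(\lambda)$. By maximality and Lemma 1,
$$h_\lambda=\langle\operatorname{ch}\chi,\overline Q_\lambda\rangle .$$
In particular $Q_\lambda\neq0$. So $\lambda$ is strict and $\|\overline Q_\lambda\|^2=2^d$.

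If $d=1$ or $e=1$, then $I_\lambda$ or $V$ has an odd automorphism. Composing with it exchanges the even and odd parts of $\operatorname{Hom}(I_\lambda,V)$, so $h_\lambda\ge2$. Thus in all cases
$$\boxed{\,2^{\max(d,e)}\le h_\lambda=\langle\operatorname{ch}\chi,\overline Q_\lambda\rangle\le\|\operatorname{ch}\chi\|\,\|\overline Q_\lambda\|\le\|\chi\|\,\|\overline Q_\lambda\|=2^{(d+e)/2}.\,} \tag{7}$$

Since $\max(d,e)\ge(d+e)/2$, equality holds throughout. Therefore
$$e=d,\qquad h_\lambda=2^d,\qquad \|\operatorname{ch}\chi\|=\|\chi\|,\qquad \operatorname{ch}\chi=\overline Q_\lambda .$$
By (1), the third equality says that $\chi$ is supported on $\mathcal{OP}_n$. Pairing the fourth with $p_\mu$ gives the values of $\chi$ there. So $V$ satisfies (a) and (b).

### The classification

Two irreducible supermodules with the same $\lambda$ have the same character. There is then a nonzero homogeneous map between them, so they are isomorphic up to parity shift.

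Each $\iota_\rho$ is the sum of the characters of its composition factors. Hence each $q_\rho$ lies in the span of those $Q_\nu$ that come from irreducible supermodules. By Lemma 1, so does every $Q_\lambda$. Orthogonality now forces every strict $\lambda$ to occur.

### Proof of (c)

The equation $\operatorname{ch}\chi=\overline Q_\lambda$ determines $\lambda$. So the finite set $\{\rho:h_\rho\ne0\}$ has only one maximal element, and $h_\rho=0$ unless $\rho\unlhd\lambda$.

The multiplicity of $\chi_\lambda$ in $\iota_\rho$ is the integer $2^{-d(\lambda)}h_\rho$. It is $1$ for $\rho=\lambda$, and it is $0$ unless $\lambda\unrhd\rho$. As $\rho$ and $\lambda$ range over the strict multipartitions, these multiplicities form a unitriangular integer matrix. Inverting it gives (c).

### Proof of (d)

First fix one $\gamma$, and put $g_\nu=\langle Q_\nu,p_1^{|\nu|}\rangle$ for a partition $\nu$. We claim that $g_\nu$ equals
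$$F_\nu=\frac{|\nu|!}{\prod_i\nu_i!}\prod_{i<j}\frac{\nu_i-\nu_j}{\nu_i+\nu_j}.$$
Both equal $1$ for the empty partition, and both vanish when a positive part is repeated. Neither changes when one zero part is appended, since $B_0\cdot 1=1$.

Let $\nu$ be strict and nonempty, and let $\nu^{(i)}$ be $\nu$ with its $i$-th part lowered by $1$. From $p_1^*=\frac12\partial/\partial p_1$ we get $[p_1^*,B_k]=B_{k-1}$. Hence $g_\nu=\sum_i g_{\nu^{(i)}}$.

The numbers $b_i=\binom{\nu_i}2$ are distinct, and
$$|\nu|\,\frac{F_{\nu^{(i)}}}{F_\nu}=\nu_i\prod_{j\ne i}\frac{(\nu_i-\nu_j-1)(\nu_i+\nu_j)}{(\nu_i+\nu_j-1)(\nu_i-\nu_j)}=\nu_i\prod_{j\ne i}\Bigl(1-\frac{\nu_j}{b_i-b_j}\Bigr).$$
This is minus the residue at $t=b_i$ of $\prod_j\bigl(1-\frac{\nu_j}{t-b_j}\bigr)$. Expanding at infinity shows that these residues sum to $-|\nu|$. So $F_\nu=\sum_iF_{\nu^{(i)}}$, and the claim follows by induction.

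For the type $\mu$ of the identity we have $l(\mu)=n$ and $p_\mu=\bigl(\sum_\gamma\gamma(1)p_1(\gamma)\bigr)^n$. By (b) and the multinomial theorem,
$$\chi_\lambda(1)=2^{(n-l(\lambda)+d(\lambda))/2}\,n!\prod_\gamma\frac{\gamma(1)^{|\lambda(\gamma)|}}{|\lambda(\gamma)|!}\,F_{\lambda(\gamma)} .$$
This is (d), and Theorem 1 is proved. ∎

## 5. The McKay realization

For completeness we derive the other principal result of [FJW], their Theorems 8.3 and 8.4, from (2), (5) and (6). The commutator calculation here is the standard one of [LW, FLM], and no novelty is claimed for it.

Let $1\neq\Gamma\subset SL_2(\mathbb C)$ be finite, with $\Gamma^*=\{\gamma_0=1,\gamma_1,\dots,\gamma_r\}$. Let $\xi$ be $2\gamma_0$ minus the defining character. On the lattice $L$ of virtual characters put $(\alpha,\alpha')=\langle\xi\alpha,\alpha'\rangle$. By McKay's observation [Mc], $a_{ij}=(\gamma_i,\gamma_j)$ is the affine Cartan matrix of a simple Lie algebra $\mathfrak g$ of ADE type. The span $\overline L$ of $\gamma_1,\dots,\gamma_r$ is the root lattice of $\mathfrak g$.

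### The group-theoretic operators

Let $R_n$ be the complex span of the characters of spin supermodules of $\widetilde G_n$, and put $R=\bigoplus_nR_n$. By Theorem 1, $\operatorname{ch}:R\to\Omega$ is an isometry. It is onto because the $q_\rho$ span $\Omega$.

For $\phi\in R_k$, define operators on $R$ by induction and by $\xi$-weighted restriction:
$$\phi^+f=\operatorname{Ind}(\phi\otimes f),\qquad (\phi^-f)(y)=\frac1{|\widetilde G_k|}\sum_{x\in\widetilde G_k}\eta_k(\xi)(x)\,\overline{\phi(x)}\,f(xy).$$
Here $x$ and $y$ use complementary blocks of letters, and $(\phi\otimes f)(xy)=\phi(x)f(y)$. The operators of [FJW] are
$$H_{\mp k}(\alpha)=(\beta\,\eta_k(\alpha))^\pm,\qquad a_{\mp m}(\alpha)=(\operatorname{ch}^{-1}p_m(\alpha))^\pm .$$
We set $a_m=0$ for even $m$.

Identify $R$ with $\Omega$. Since $\beta(xy)=\beta(x)\beta(y)$, formula (5) shows that $\phi^+$ is multiplication by $\operatorname{ch}\phi$. By Frobenius reciprocity, $\phi^-$ is the adjoint of $(\eta_k(\xi)\phi)^+$. Multiplication by $\eta_k(\xi)$ corresponds to the substitution $p_m(c)\mapsto\xi(c)p_m(c)$, that is, $p_m(\alpha)\mapsto p_m(\xi\alpha)$. Finally, (6) holds for virtual characters and says that $\operatorname{ch}(\beta\eta_k(\alpha))=q_k(\alpha)$. Therefore
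$$H_{-k}(\alpha)=q_k(\alpha),\quad H_k(\alpha)=q_k(\xi\alpha)^*,\quad a_{-m}(\alpha)=p_m(\alpha),\quad a_m(\alpha)=p_m(\xi\alpha)^*. \tag{8}$$

Choose a bimultiplicative $\varepsilon:L\times L\to\{\pm1\}$ with $\varepsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. Let $T$ be an irreducible module for the twisted group algebra of $L/2L$, in which $e_\alpha e_{\alpha'}=\varepsilon(\alpha,\alpha')e_{\alpha+\alpha'}$. The generators of square $1$ used in [FJW] are $\sqrt{-1}\,e_{\gamma_i}$. On $R\otimes T$ put
$$X(\alpha,u)=\sum_nX_n(\alpha)u^{-n}=\Bigl(\sum_{k\ge0}H_{-k}(\alpha)u^k\Bigr)\Bigl(\sum_{k\ge0}H_k(\alpha)(-u)^{-k}\Bigr)e_\alpha .$$

Define $\overline T$ in the same way from $\overline L$. Let $\overline R=\mathbb C[p_m(\gamma_i):i\ge1]$, which [FJW] identify with $R$ modulo the radical of the weighted form.

**Theorem 2** ([FJW, Theorems 8.3 and 8.4]).

**(a)** *The operators $h_i(m)=a_m(\gamma_i)$ and $x_n(\pm\alpha_i)=\sqrt{-1}\,X_n(\pm\gamma_i)$, with $C=1$, represent the twisted toroidal algebra on $R\otimes T$. That is, for odd $m,m'$ and with $x_i(u)=\sum_n x_n(\alpha_i)u^{-n}$,*
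$$x_n(-\alpha_i)=(-1)^nx_n(\alpha_i),\qquad [h_i(m),h_j(m')]=\tfrac m2a_{ij}\delta_{m,-m'}C,$$
$$[h_i(m),x_n(\alpha_j)]=a_{ij}x_{m+n}(\alpha_j),\qquad [x_n(\alpha_i),x_{n'}(-\alpha_i)]=8h_i(n+n')+4n\delta_{n,-n'}C,$$
$$(u\pm w)^{|a_{ij}|}[x_i(u),x_j(w)]=0,\quad\text{where }\pm\text{ is the sign of }a_{ij}.$$

**(b)** *The operators $X_n(\alpha)$ and $a_m(\alpha)$, for roots $\alpha$ of $\mathfrak g$, make $\overline R\otimes\overline T$ a basic representation of $\widehat{\mathfrak g}[-1]$. That is, it is irreducible of level one and is generated by a vector killed by all positive modes.*

The central term $4n$ is printed as $8n$ in the arXiv version of [FJW]. Applying the relation with $n=-n'=1$ to the vacuum shows that $4n$ is correct.

*Proof.* For odd $m,m'$, formula (8) gives directly
$$X_n(-\alpha)=(-1)^nX_n(\alpha),\qquad [a_m(\alpha),a_{m'}(\alpha')]=\tfrac m2(\alpha,\alpha')\delta_{m,-m'},$$
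$$[a_m(\alpha),X_n(\alpha')]=(\alpha,\alpha')X_{m+n}(\alpha'). \tag{9}$$

Put $s=(\alpha,\alpha')$, so that $\varepsilon(\alpha',\alpha)=(-1)^s\varepsilon(\alpha,\alpha')$. As rational functions, $-\kappa(1/t)=\kappa(t)$. So (2) gives
$$[X(\alpha,u),X(\alpha',w)]=\varepsilon(\alpha,\alpha')\,\Delta_s(w/u)\,N(u,w).$$
Here $\Delta_s$ is the expansion of $\kappa^s$ at $0$ minus its expansion at $\infty$, and
$$N(u,w)=q(\alpha,u)q(\alpha',w)q^*(\xi\alpha,-1/u)q^*(\xi\alpha',-1/w)\,e_{\alpha+\alpha'} .$$
Multiplying by the denominator of $\kappa^s$ kills $\Delta_s$. This proves the last relation in (a).

We have $\Delta_0=0$, $\Delta_{-1}=2\sum_{k\in\mathbb Z}t^k$ and $\Delta_{-2}=4\sum_{k\in\mathbb Z}kt^k$. Also $N(w,w)=X(\alpha+\alpha',w)$. When $\alpha'=-\alpha$, this equals $1$, and $u\,\partial_uN|_{u=w}=2\sum_ma_m(\alpha)w^{-m}$. For $\alpha,\alpha'$ of squared length $2$, taking coefficients gives
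$$[X_n(\alpha),X_{n'}(\alpha')]=\begin{cases}0,&s=0,\\ 2\varepsilon(\alpha,\alpha')X_{n+n'}(\alpha+\alpha'),&s=-1,\\ -8a_{n+n'}(\alpha)-4n\delta_{n,-n'},&\alpha'=-\alpha.\end{cases} \tag{10}$$
Together with (9), this proves (a).

For (b), use the standard model of $\mathfrak g$ [K, §7.8]. It has Cartan subalgebra $\mathfrak h=\overline L\otimes\mathbb C$ and root vectors $E_\alpha$ satisfying
$$[E_\alpha,E_{-\alpha}]=-\alpha,\qquad (E_\alpha|E_{-\alpha})=-1,\qquad [E_\alpha,E_{\alpha'}]=\varepsilon(\alpha,\alpha')E_{\alpha+\alpha'}\ \text{ if }s=-1.$$
The twisting involution is $E_\alpha\mapsto E_{-\alpha}$, $h\mapsto-h$. So $\widehat{\mathfrak g}[-1]$ is spanned by $C$, the elements $h\otimes t^m$ with $m$ odd, and
$$Y_n(\alpha)=2\bigl(E_\alpha+(-1)^nE_{-\alpha}\bigr)\otimes t^n .$$
Its bracket is $[x\otimes t^n,y\otimes t^{n'}]=[x,y]\otimes t^{n+n'}+\frac n2\delta_{n,-n'}(x|y)C$.

Substitution shows that $Y_n(\alpha)$ and $\alpha\otimes t^m$ satisfy (9) and (10), with $C$ in place of $1$. The remaining cases $s=1,2$ follow by replacing $\alpha'$ with $-\alpha'$. The only linear relations among the $Y_n(\alpha)$ are $Y_n(-\alpha)=(-1)^nY_n(\alpha)$. Hence
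$$Y_n(\alpha)\mapsto X_n(\alpha),\qquad \alpha\otimes t^m\mapsto a_m(\alpha),\qquad C\mapsto1$$
defines a representation on $\overline R\otimes\overline T$.

The form on $\overline L$ is nondegenerate, so the $a_m(\alpha)$ with $m>0$ span all the partial derivatives on $\overline R$. A nonzero submodule therefore contains a nonzero vector $1\otimes v$. Since $X_0(\alpha)(1\otimes v)=1\otimes e_\alpha v$, it contains $1\otimes\overline T$. Applying the $a_{-m}(\alpha)$ then gives the whole space. Finally, positive modes lower degree, so they kill $1\otimes\overline T$. ∎
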